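\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ave}{\operatorname*{ave}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Exact thresholds for safe inference on a target outcome from heterogeneous and corrupted external summaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
External summaries of auxiliary outcomes can sharpen inference on a target outcome, but they can also make it worse. We determine exactly when an improvement can be guaranteed. Suppose that $K$ external studies vary around the internal study with an unknown between-study covariance, and that up to $m$ of their reports are arbitrarily wrong. If $K\ge 2m+3$, we construct an estimator with a smaller mean squared error matrix than the internal estimator. Its Wald intervals have at least nominal coverage and, for every data set, are shorter than the internal intervals for each contrast that is correlated with the auxiliary estimates. The corrupted reports cannot remove the gain. If $K\le 2m+2$, no estimator or interval can guarantee a gain at one value of the between-study covariance without a loss at another. When the outlying studies are only shifted in location, the exact threshold is $K\ge m+3$, so three sound studies suffice even as an unidentified minority. Neither threshold depends on the dimension. We also find the best attainable gain: when $m/K$ stays below one half, the external studies are worth $\min(K,K^2/m^2)$ uncorrupted studies up to a constant factor, and a safe procedure attains this order. The results are nonasymptotic in the normal model for summary statistics.
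\end{abstract}

\section{Introduction}

An investigator who adds published summaries to the analysis of a small study wants some assurance that doing so will help. Two features of such summaries stand in the way. The external populations differ from the internal one by unknown amounts, and a few reports may be unreliable because of confounding, errors or duplicated data. The number of studies is usually too small to estimate the heterogeneity well or to identify the unreliable reports.

\citet{WZNH} met both difficulties in a study of colorectal cancer subtypes, where a new tumour marker is the target outcome and published associations with established markers provide auxiliary information. Extending methods that assume a common parameter \citep{Chatterjee}, they centred a random-effects model at the internal study and downweighted discordant studies. They proved an efficiency gain as the number $K$ of external studies diverges, with no outlying studies present. Their condition for a net gain with limited external information depends on unknown quantities. With four or five external studies, some standard errors in their application exceeded those of the internal analysis. This leaves a basic question open: for a given $K$, can any method be guaranteed to improve on the internal analysis while keeping its intervals valid?

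If the external biases are fixed and unrestricted, the known results are negative \citep{Kopp,ChenYe,MengLi}. One can bound the biases or vary them in a sensitivity analysis \citep{LinBickelDing}, or accept a limited loss \citep{Armstrong}. Shrinkage can reduce a quadratic risk summed over several coefficients \citep{Green,WangLin}, but it does not protect each coefficient. Methods based on a majority rule tolerate biased sources when the remaining sources share a common parameter \citep{WangWangMiao,Guo}. Rates of estimation and inference have been studied for contaminated normal samples \citep{Kotekal,LuoGao,WangChaiGao}. Rates do not settle our question, because a loss of any size relative to the internal analysis is disallowed.

The closest results come from the common-mean problem of \citet{GraybillDeal}. \citet{BrownCohen} showed that the mean of one normal sample can be improved by a second sample of size at least three with unknown variance. They and \citet{CohenSackrowitz} also obtained improved confidence intervals. In our terms these are sufficient conditions for a scalar parameter, equally precise external studies and no outliers.

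We give necessary and sufficient conditions when heterogeneity and outliers are both present. With up to $m$ arbitrary reports, safe borrowing is possible if and only if $K\ge2m+3$. A sound majority is therefore not enough; it must exceed the minority by three. With up to $m$ location shifts, the form of contamination simulated by \citet{WZNH}, the condition is $K\ge m+3$, and no majority is needed. Sufficiency is proved with an explicit estimator that makes no attempt to identify the outliers. Necessity applies to all estimators and intervals, and is proved by mixing over many scales of heterogeneity. Finally, we give matching upper and lower bounds on the size of the gain. They show that the efficiency bound of \citet{WZNH} can be approached with $m=o(K)$ arbitrary reports while the finite-$K$ guarantees are retained.

\section{Method}

\subsection{Notation and setup}

Let $\beta$ be the vector of associations with the target outcome in the internal population, and let $\theta\in\mathbb R^p$ be the associations with one or more auxiliary outcomes. We work in the usual normal model for summary statistics. The internal estimates $(\hat\beta,\hat\theta^{(0)})$ are jointly normal with mean $(\beta,\theta)$ and a known positive-definite covariance matrix. We choose coordinates for $\theta$ so that $\operatorname{var}(\hat\theta^{(0)})=I$, and write
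\[
\Sigma=\operatorname{var}(\hat\beta),\qquad M=\operatorname{cov}(\hat\beta,\hat\theta^{(0)}),\qquad \Sigma_0=\Sigma-MM^\top .
\]
Thus $\Sigma_0$ is the covariance attainable if $\theta$ were known. By the Woodbury identity, it is the efficiency bound in Corollary~1 of \citet{WZNH}.

Before contamination, the external estimates are independent, with
\begin{equation}\label{eq:model}
\hat\theta_*^{(k)}\sim N(\theta,\ \Omega+S^{(k)}),\qquad k=1,\ldots,K .
\end{equation}
The between-study covariance $\Omega\succeq0$ is unknown and unrestricted. The within-study covariances $S^{(k)}$ are fixed and positive definite, and $\kappa\ge1$ is a known number such that $\kappa^{-1}I\preceq S^{(k)}\preceq\kappa I$. We measure heterogeneity by
\[
\sigma^2=1+\|\Omega\|,
\]
where $\|\cdot\|$ is the operator norm. Euclidean norms and lengths of intervals are written $|\cdot|$. In the local-heterogeneity regime of \citet{WZNH} $\sigma$ is bounded, and in their fixed-heterogeneity regime it diverges.

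We observe reports $\hat\theta^{(1)},\ldots,\hat\theta^{(K)}$ and consider two classes of distributions, where $0\le m\le K$. In both, $(\beta,\theta)$ is unrestricted and all external quantities are independent of the internal estimates.
\begin{itemize}
\item \emph{Arbitrary outliers}, $\cA_m(\Omega)$. We have $\hat\theta^{(k)}=\hat\theta_*^{(k)}$ for all but at most $m$ indices. The exceptional indices and values may depend on the parameters and on the other external studies, as in the replacement model of \citet{DonohoHuber}.
\item \emph{Location shifts}, $\cS_m(\Omega)$. We have $\hat\theta^{(k)}=\hat\theta_*^{(k)}+\delta_k$ for unknown constant vectors $\delta_k$, at most $m$ of which are nonzero.
\end{itemize}
Clearly $\cS_m(\Omega)\subset\cA_m(\Omega)$. We call a study \emph{sound} if its report is unchanged. Fix $\alpha\in(0,1)$, let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put $z=\Phi^{-1}(1-\alpha/2)$.

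\begin{definition}\label{def:safe}
Let $\cP$ be $\cA_m$ or $\cS_m$. An estimator $\tilde\beta$ with reported covariance $\tilde\Sigma\succ0$ \emph{borrows safely} over $\cP$ if $\tilde\Sigma\preceq\Sigma$ for all data, and for each $\Omega$ there is a gain $g(\Omega)>0$ such that, under every distribution in $\cP(\Omega)$,
\begin{gather}
\E(\tilde\beta-\beta)(\tilde\beta-\beta)^\top\ \preceq\ \E\tilde\Sigma\ \preceq\ \Sigma-g(\Omega)MM^\top,\label{eq:mse}\\
\Prb\bigl\{|b^\top(\tilde\beta-\beta)|\le z(b^\top\tilde\Sigma b)^{1/2}\bigr\}\ge1-\alpha\qquad\text{for every }b\neq0.\label{eq:cover}
\end{gather}
\end{definition}

The gain may decrease with the heterogeneity, but it may not depend on $(\beta,\theta)$ or on the outliers. As in any random-effects analysis, probabilities are averaged over the between-study variation in \eqref{eq:model}.

\subsection{Borrowing from few external studies}

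Take $r=m+3$ for arbitrary outliers and $r=3$ for location shifts. For each set $J$ of $r$ external studies, let $T_J$ and $D_J$ be the mean and the diameter of their reports, and put
\[
B_J=(1+D_J^2)^{1/2},\qquad N_J(x)=(B_J^2+|x-T_J|^2)^{1/2}.
\]
For $\gamma\in(0,1]$, define the following averages over all such sets:
\[
G(x)=\ave_J\frac{x-T_J}{B_J^{1-\gamma}N_J(x)^{1+\gamma}},\qquad H(x)=\ave_J\frac1{N_J(x)^2}.
\]
With a constant $a\in(0,1)$, our first procedure is
\begin{equation}\label{eq:proc1}
\tilde\beta=\hat\beta-aM\,G(\hat\theta^{(0)}),\qquad \tilde\Sigma=\Sigma-a^2H(\hat\theta^{(0)})MM^\top .
\end{equation}
Each set pulls the internal auxiliary estimate towards its mean, and the pull decays very slowly with distance. The slow decay limits the first-order harm from a misleading set to order $\gamma$. A set of sound studies gives a benefit that does not vanish with $\gamma$. For small $\gamma$, one sound set therefore outweighs all the others, although we do not know which set it is.

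\subsection{Borrowing from many external studies}

When $K\ge2m+6$, an inverse-variance rule is available. Let $T$ be the coordinatewise median of the reports. Let $\hat\sigma$ be the $h$th smallest of the distances $|\hat\theta^{(k)}-T|$, $k=1,\ldots,K$, where $h=\max(m+6,\lceil K/2\rceil)$. Define the effective number of studies and the borrowing weight by
\[
K_e=\min(K,K^2/m^2),\qquad w=(1+A\hat\sigma^2/K_e)^{-1},
\]
where $A>0$ is a constant and $K_e=K$ if $m=0$. Our second procedure is
\begin{equation}\label{eq:proc2}
\tilde\beta=\hat\beta-wM(\hat\theta^{(0)}-T),\qquad\tilde\Sigma=\Sigma-wMM^\top .
\end{equation}

\subsection{Finite-sample properties}

All proofs are in the Supplementary Material. We begin with existence.

\begin{theorem}\label{thm:suff}
There are positive constants $\gamma$, $a$ and $c$, depending only on $(K,p,\kappa,\alpha)$, such that procedure \eqref{eq:proc1} borrows safely with gain $g(\Omega)=c/\sigma^2$
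\begin{enumerate}
\item[(a)] over $\cA_m$, if $K\ge2m+3$ and $r=m+3$;
\item[(b)] over $\cS_m$, if $K\ge m+3$ and $r=3$.
\end{enumerate}
\end{theorem}

Since $H>0$, the interval for $b^\top\beta$ is strictly shorter than the internal interval for every data set whenever $M^\top b\ne0$. The required number of studies does not involve $p$, so it can be far too small to estimate $\Omega$.

The proof uses \eqref{eq:model} only through Assumption~\ref{ass} of the Supplementary Material, which asks that the external studies be dispersed on the same scale as their distance from $\theta$. It therefore also covers heavy-tailed random effects and a common external bias of order $\sigma$. In particular, it covers the conventional normal random-effects model, in which the internal population has a random effect of its own.

We next show that nothing of this kind is possible with fewer studies. This holds even for one contrast, and even if a gain is requested at only one value of $\Omega$, such as $\Omega=0$.

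\begin{theorem}\label{thm:nec}
Let $\cP=\cA_m$ with $K\le2m+2$, or $\cP=\cS_m$ with $K\le m+2$. Suppose that $M^\top b\ne0$, and put $V=b^\top\Sigma b$.
\begin{enumerate}
\item[(a)] Suppose that an estimator of $b^\top\beta$ has mean squared error at most $V$ throughout $\bigcup_\Omega\cP(\Omega)$. Then, for every $\Omega$, the supremum of its mean squared error over $\cP(\Omega)$ equals $V$.
\item[(b)] Suppose that an interval for $b^\top\beta$ has coverage at least $1-\alpha$ and expected length at most $2zV^{1/2}$ throughout $\bigcup_\Omega\cP(\Omega)$. Then, for every $\Omega$, the supremum of its expected length over $\cP(\Omega)$ equals $2zV^{1/2}$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:suff} and~\ref{thm:nec} together give the characterization.

\begin{corollary}[Exact thresholds]
Suppose that $M\ne0$. Safe borrowing over $\cA_m$ is possible if and only if $K\ge2m+3$. Safe borrowing over $\cS_m$ is possible if and only if $K\ge m+3$.
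\end{corollary}

The margin of three has an informal explanation when $p=1$. For large $\sigma$, the available gain is of order $\sigma^{-2}$. With probability of order $\sigma^{-(K-2m)}$, some $K-2m$ sound studies fall close to the internal estimate by chance. If $m$ corrupted reports then echo them, the data resemble $K-m$ homogeneous studies and $m$ outliers, and a robust method borrows when it should not. The margin $K-2m\ge3$ makes this event rarer than $\sigma^{-2}$.

We finally determine how large the gain can be.

\begin{theorem}\label{thm:eff}
\leavevmode
\begin{enumerate}
\item[(a)] Let $m\le\eta K$ with $\eta<1/2$, and let $K\ge2m+6$. There are constants $A$ and $C$, depending only on $(p,\kappa,\eta,\alpha)$, such that procedure \eqref{eq:proc2} borrows safely over $\cA_m$ and, for every $\Omega$ and every distribution in $\cA_m(\Omega)$,
\begin{equation}\label{eq:upper}
\E(\tilde\beta-\beta)(\tilde\beta-\beta)^\top\preceq\E\tilde\Sigma\preceq\Sigma_0+\frac{C\sigma^2}{K_e+C\sigma^2}\,MM^\top .
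\end{equation}
If $m\le\eta K$ and $2m+3\le K\le2m+5$, procedure \eqref{eq:proc1} satisfies \eqref{eq:upper}.
\item[(b)] There is $c>0$, depending only on $\kappa$, with the following property. For all $K$, $m$ and $\Omega=(\sigma^2-1)I$, every estimator $\check\beta$, even one that uses $\Omega$, satisfies, for every $b$,
\[
\sup_{\cA_m(\Omega)}\E\{b^\top(\check\beta-\beta)\}^2\ge b^\top\Bigl(\Sigma_0+\frac{c\sigma^2}{K_e+c\sigma^2}\,MM^\top\Bigr)b .
\]
\end{enumerate}
\end{theorem}

The bounds match in order both for the gain over $\Sigma$ and for the excess over $\Sigma_0$, at every $\sigma$. Not knowing $\Omega$ and insisting on safety thus cost at most a constant factor in the effective number of studies. For fixed $\eta$ and $M\neq0$, the bound $\Sigma_0$ can be approached uniformly over the outliers and over $\|\Omega\|\le\sigma^2-1$ if and only if $\sigma^2=o(K_e)$. Under local heterogeneity this means $K\to\infty$ and $m=o(K)$.

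\subsection{Practical considerations}

If one contrast $b^\top\beta$ is of main interest, either procedure can be applied to the scalar summaries $b^\top\hat\beta$ and $e^\top\hat\theta^{(k)}$, where $e=M^\top b/|M^\top b|$. The bound $b^\top\Sigma_0b$ is unchanged, the constants are those for $p=1$, and $\sigma^2$ becomes $1+e^\top\Omega e$. Both procedures use the matrices $S^{(k)}$ only through $\kappa$.

The thresholds can be checked before any analysis. The application of \citet{WZNH} had nine external studies for microsatellite instability and four or five for each other established marker. Nine studies permit safe borrowing against three arbitrary reports, five against one, and four against none. Against location shifts the numbers are six, two and one.

\section{Discussion}

Three dispersed studies carry enough information about their own reliability to be used without risk. Each shifted study raises the number required by one, and each arbitrary report raises it by two. This is consistent with the negative results for fixed biases, because here the heterogeneity among sound studies is random and performance is averaged over it.

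The results have several limits. They are exact in the normal model for summary statistics, and we have not quantified the error of that approximation for individual-level data. The external reports must be independent of the internal study, which excludes shared participants. The constants are conservative, and the gain from \eqref{eq:proc1} may be very small; its purpose is to locate the threshold. Numerical calibration of $A$ in \eqref{eq:proc2} is the natural step towards routine use. Theorem~\ref{thm:nec} concerns guaranteed gains and does not exclude gains that fade as the parameters or the outliers move. We have not determined the best gain as $m/K\to1/2$, or the thresholds for classes between $\cS_m$ and $\cA_m$.

\section*{Supplementary material}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{S\arabic{subsection}}

\subsection{Assumptions and notation}

Write $X=\hat\theta^{(0)}$, $Y_k=\hat\theta^{(k)}$, $Y_k^*=\hat\theta_*^{(k)}$ and $Y=(Y_1,\ldots,Y_K)$. Joint normality gives
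\begin{equation}\label{eq:decomp}
\hat\beta-\beta=M(X-\theta)+\epsilon,\qquad\epsilon\sim N(0,\Sigma_0),
\end{equation}
where $\epsilon$, $X$ and $Y$ are independent. The letters $c$ and $C$ denote positive constants that may change from line to line. Theorem~\ref{thm:suff} uses only \eqref{eq:decomp} and the following property of the reports, for some $\sigma\ge1$ and a fixed constant $\Lambda\ge 1$.

\begin{assumption}[Dispersion and proximity]\label{ass}
For every set $J$ of $r$ studies, every $x\in\mathbb R^p$ and every $u>0$,
\begin{equation}\label{eq:small}
\Prb(D_J\le u\sigma)\le\Lambda u^2,\qquad\Prb\Bigl(\max_{k\in J}|Y_k-x|\le u\sigma\Bigr)\le\Lambda u^3 .
\end{equation}
Moreover, with probability at least $1/\Lambda$, at least $r$ of the $Y_k$ lie within distance $\Lambda\sigma$ of $\theta$.
\end{assumption}

\subsection{Proof of Theorem~\ref{thm:suff}}

We show that \eqref{eq:proc1} satisfies \eqref{eq:mse} and \eqref{eq:cover} with $g(\Omega)=c/\sigma^2$. Constants depend only on $(K,p,\kappa,\alpha)$.

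\step{Step 1: Verification of Assumption~\ref{ass}.}
Let $e$ be a unit leading eigenvector of $\Omega$. The variables $e^\top Y_k^*$ are independent and normal, with variances at least $\sigma^2/\kappa$, so their densities are at most $C/\sigma$. Hence any three of the $Y_k^*$ have diameter at most $u\sigma$ with probability at most $Cu^2$. They all lie within $u\sigma$ of a given $x$ with probability at most $Cu^3$.

In case (a), every set of $m+3$ reports contains three unchanged ones, and a union bound over triples gives \eqref{eq:small}. In case (b), the shifts affect neither independence nor the density bound, so \eqref{eq:small} holds directly. Finally, $\sum_k\E|Y_k^*-\theta|^2\le Kp\kappa\sigma^2$. With probability at least $1/2$, all the $Y_k^*$ thus lie within $(2Kp\kappa)^{1/2}\sigma$ of $\theta$, and at least $K-m\ge r$ of them are reported unchanged.

\step{Step 2: Pointwise bounds.}
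The Jacobian of the $J$th term of $G$ is the symmetric matrix
\[
\frac1{B_J^{1-\gamma}N_J^{1+\gamma}}\Bigl\{I-(1+\gamma)\frac{(x-T_J)(x-T_J)^\top}{N_J^2}\Bigr\}.
\]
The eigenvalues of the matrix in braces lie between $B_J^2/N_J^2-\gamma$ and $1$. Since $1\le B_J\le N_J$ and $\gamma\le1$,
\begin{equation}\label{eq:jac}
\nabla G(x)\succeq\ave_J\Bigl\{\frac{B_J^2}{N_J(x)^4}-\frac{\gamma}{B_JN_J(x)}\Bigr\}I .
\end{equation}
Put $R(x)^2=\ave_JB_J^{2\gamma-2}N_J(x)^{-2\gamma}$. The same inequalities and Cauchy--Schwarz give
\begin{equation}\label{eq:env}
|G|\le R,\qquad\|\nabla G\|\le R,\qquad H\le R^2\le R\le1,\qquad|\nabla H|\le2R .
\end{equation}
Each $N_J$ is $1$-Lipschitz and at least $1$, so
\begin{equation}\label{eq:slow}
R(x')\le(1+|x-x'|)R(x).
\end{equation}

\step{Step 3: Moment bounds.}
We have $B_J\ge D_J$ and $N_J(x)\ge2^{-1/2}\max_{k\in J}|Y_k-x|$. By \eqref{eq:small}, $\sigma/B_J$ has bounded moments of every order below $2$, and $\sigma/N_J(x)$ has bounded moments of every order below $3$, uniformly in $x$. H\"older's inequality gives
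\begin{equation}\label{eq:holder}
\sup_x\E\{B_J^{-s}N_J(x)^{-t}\}\le C_{s,t}\,\sigma^{-s-t}\qquad(s,t\ge0,\ s/2+t/3<1).
\end{equation}
This applies to $(s,t)=(1,1)$ and to $(s,t)=(2-2\gamma,2\gamma)$.

Let $W$ be any random vector that is independent of $Y$ and satisfies $\E|W-\theta|^2\le p+z^2$. Choose $u>0$ so small that, by \eqref{eq:small}, $\Prb(\min_JD_J\le u\sigma)\le1/(2\Lambda)$. With probability at least $1/(2\Lambda)$, some set $J$ has $D_J>u\sigma$ and has all its reports within $\Lambda\sigma$ of $\theta$. Independently, $|W-\theta|^2\le2(p+z^2)$ with probability at least $1/2$. On the intersection, $B_J\ge u\sigma$ and $N_J(W)\le C\sigma$. Therefore
\[
\E H(W)\ge\E\ave_J\frac{B_J^2}{N_J(W)^4}\ge\frac{c_1}{\sigma^2}.
\]
Neither $c_1$ nor $C_{1,1}$ depends on $\gamma$. Fix $\gamma=\min\{1,c_1/(2C_{1,1})\}$. By \eqref{eq:jac}, \eqref{eq:env} and \eqref{eq:holder},
\begin{equation}\label{eq:mom}
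\E\nabla G(W)\succeq c\sigma^{-2}I,\qquad c\sigma^{-2}\le\E H(W)\le\E R(W)^2\le C\sigma^{-2}.
\end{equation}

\step{Step 4: Mean squared error.}
Given $Y$, the function $G$ is smooth and bounded, with bounded derivative. The identity $\E\{(X-\theta)G(X)^\top\mid Y\}=\E\{\nabla G(X)\mid Y\}$ of \citet{Stein}, together with \eqref{eq:decomp} and \eqref{eq:mom}, yields
\begin{align*}
\E(\tilde\beta-\beta)(\tilde\beta-\beta)^\top&=\Sigma-M\,\E\{2a\nabla G(X)-a^2G(X)G(X)^\top\}M^\top\\
&\preceq\Sigma-(2ca-Ca^2)\sigma^{-2}MM^\top .
\end{align*}
Also, $\Sigma-Ca^2\sigma^{-2}MM^\top\preceq\E\tilde\Sigma\preceq\Sigma-ca^2\sigma^{-2}MM^\top$. Thus \eqref{eq:mse} holds when $a\le c/C$. Since $0<a^2H\le1$, we have $\Sigma_0\preceq\tilde\Sigma\preceq\Sigma$.

\step{Step 5: Coverage.}
Scale $b$ so that $b^\top\Sigma b=1$. Put $Z=b^\top(\hat\beta-\beta)$ and $\ell=M^\top b$, so that $Z\sim N(0,1)$ and $|\ell|\le1$. The vector $X'=X-\ell Z$ is independent of $Z$, has mean $\theta$, and satisfies $\E|X'-\theta|^2\le p$. Condition on $(X',Y)$ and define
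\[
f_\pm(t)=a\,\ell^\top G(X'+\ell t)\mp za^2|\ell|^2H(X'+\ell t).
\]
Because $(b^\top\tilde\Sigma b)^{1/2}\ge1-a^2|\ell|^2H(X)$, the interval covers whenever
\[
Z-f_+(Z)\le z,\qquad Z-f_-(Z)\ge-z .
\]
Take $a\le\min\{1/4,1/(2z)\}$. By \eqref{eq:env}, both $|f_\pm(t)|$ and $|f_\pm'(t)|$ are at most $2a|\ell|R(X'+\ell t)\le1/2$. The maps $t\mapsto t-f_\pm(t)$ are therefore increasing bijections. The displayed event is $z_-\le Z\le z_+$, where $z_\pm=\pm z+f_\pm(z_\pm)$.

Put $\rho=a|\ell|R(X')$. By \eqref{eq:slow}, $|f_\pm|+|f_\pm'|\le C\rho$ on $[-z-1,z+1]$. It follows that $z_\pm=\pm z+f_\pm(\pm z)+O(\rho^2)$. Expanding $\Phi$ and using $H\le R^2$, we find that the conditional coverage is at least
\begin{align*}
\Phi(z_+)-\Phi(z_-)&\ge1-\alpha+\phi(z)\{f_+(z)-f_-(-z)\}-C\rho^2\\
&\ge1-\alpha+a\phi(z)\int_{-z}^z\ell^\top\nabla G(X'+\ell t)\,\ell\,dt-C\rho^2 .
\end{align*}
For $|t|\le z$, \eqref{eq:mom} applies to $W=X'+\ell t$. The coverage is thus at least $1-\alpha+|\ell|^2\sigma^{-2}(ca-Ca^2)$. This proves \eqref{eq:cover} for sufficiently small $a$, not depending on $b$ or $\Omega$. \hfill$\square$

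\subsection{Two lemmas for the lower bounds}

The first lemma bounds the value of external data by a Fisher information.

\begin{lemma}\label{lem:info}
Let $(\xi,y)\in\mathbb R\times\mathbb R^K$ have a probability density $q$ that is absolutely continuous in $\xi$, with $\cI(q)=\iint(\partial_\xi q)^2/q<\infty$. Let $x=\xi+Z$, where $Z\sim N(0,1)$ is independent of $(\xi,y)$. Every estimator $\check\xi$ and every interval $\mathcal C$ based on $(x,y)$, possibly randomized, satisfy
\begin{gather}
\E(\check\xi-\xi)^2\ge\{1+\cI(q)\}^{-1}\ge1-\cI(q),\label{eq:vt}\\
\phi(z)\E|\mathcal C|+\Prb(\xi\notin\mathcal C)\ge2z\phi(z)+\alpha-C_\alpha\cI(q),\label{eq:vtci}
\end{gather}
where $C_\alpha$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
The joint score for $\xi$ is $Z+\partial_\xi\log q$, whose second moment is $1+\cI(q)$. Thus \eqref{eq:vt} is the van Trees inequality \citep{GillLevit}.

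For \eqref{eq:vtci}, let $f(u)\propto\phi(u)q(x+u,y)$ be the posterior density of $\xi-x$. Put $\psi(u)=f'(u)+uf(u)$ and $\Delta=\int|\psi|$. Since $\psi=f\,\partial_\xi\log q$, Jensen's inequality gives $\E\Delta^2\le\cI(q)$. From $(f/\phi)'=\psi/\phi$ and $\int f=1$,
\[
f(u)-\phi(u)=\phi(u)\int_{-\infty}^u\frac{\Phi(s)}{\phi(s)}\psi(s)\,ds-\phi(u)\int_u^\infty\frac{1-\Phi(s)}{\phi(s)}\psi(s)\,ds .
\]
The ratio $\Phi/\phi$ is increasing and $(1-\Phi)/\phi$ is decreasing. Hence $\sup|f-\phi|\le\Delta$, a bound of the type given by \citet{Shimizu}.

Let $k=\phi(z)$. The posterior expectation of $k|\mathcal C|+1(\xi\notin\mathcal C)$ is at least $1-\int(f-k)_+$, while $1-\int(\phi-k)_+=2zk+\alpha$. Marginally $\xi-x$ is standard normal, so $\E f=\phi$ almost everywhere. Consequently
\[
\E\int(f-k)_+-\int(\phi-k)_+=\E\int\bigl\{(f-k)_+-(\phi-k)_+-1(\phi>k)(f-\phi)\bigr\}.
\]
The integrand on the right is at most $|f-\phi|$ and vanishes unless $|\phi-k|\le\Delta$. As $\phi'(\pm z)\ne0$, that set has measure at most $C\Delta$ when $\Delta$ is below a constant depending on $\alpha$. The integral is always at most $2$. It is therefore at most $C_\alpha\Delta^2$, which proves \eqref{eq:vtci}.
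\end{proof}

The second lemma constructs the unfavourable mixtures. Fix $s_1,\ldots,s_K>0$. A \emph{scenario at level $\tau$} is a density for an error vector $W\in\mathbb R^K$ under which, outside a fixed set of at most $m$ indices, the $W_k$ are independent $N(0,s_k^2+\tau^2)$ variables. For a nonnegative function $\mu$ on $\mathbb R^K$, let $\cJ(\mu)=\int(\partial\mu)^2/\mu$, where $\partial$ is the derivative along $\mathbf 1=(1,\ldots,1)^\top$. The functional $\cJ$ is homogeneous of degree one and, by Cauchy--Schwarz, subadditive.

\begin{lemma}\label{lem:mix}
Let $K=2m+2$ and $\varepsilon>0$. There is a finite nonnegative combination $\mu$ of scenarios in which the scenarios at level $0$ have total weight $1$ and $\cJ(\mu)\le\varepsilon$.
\end{lemma}

\begin{proof}
Constants depend only on $m$ and $s_1,\ldots,s_K$.

\step{Step 1: Coordinates.}
Split the indices $3,\ldots,K$ into two blocks of size $m$. Write $F$ for either block and $F'$ for the other; if $m=0$, these are two labelled empty blocks. Use the coordinates
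\[
t=W_1,\qquad D=W_2-W_1,\qquad\zeta_F=(W_k-W_1)_{k\in F},\qquad\zeta_{F'}=(W_k-W_1)_{k\in F'} .
\]
The Jacobian is $1$, and $\partial=\partial/\partial t$.

Consider levels $0=\tau_0<\cdots<\tau_N$. If the studies in $\{1,2\}\cup F$ are sound at level $\tau_i$, their density factors as
\[
f_i(D)\,h_{iF}(\zeta_F\mid D)\,n_{iF}(t\mid D,\zeta_F).
\]
Here $f_i$ is the $N(0,v_i)$ density with $v_i=s_1^2+s_2^2+2\tau_i^2$, and $n_{iF}=I_{iF}^{1/2}\phi(Z_{iF})$, where
\[
I_{iF}=\sum_{k\in\{1,2\}\cup F}\frac1{s_k^2+\tau_i^2},\qquad Z_{iF}=I_{iF}^{-1/2}\sum_{k\in\{1,2\}\cup F}\frac{W_k}{s_k^2+\tau_i^2}.
\]
We have $c\le v_iI_{iF}\le C$ and $\partial n_{iF}=-I_{iF}^{1/2}Z_{iF}n_{iF}$. Under $h_{iF}$, each coordinate of $\zeta_F$ is normal, with mean at most $|D|$ in absolute value and variance at most $Cv_i$.

Fix $\delta>0$. Take $L_0$ so large that the sets $E_i=\{D:L_0^{-1}\le|D|v_i^{-1/2}\le L_0\}$ satisfy $\int_{E_i}f_i\ge1-\delta$. Then take the levels so far apart that $E_0,\ldots,E_N$ are disjoint.

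\step{Step 2: Scenarios.}
In scenario $(i,F)$, the studies in $\{1,2\}\cup F$ are sound at level $\tau_i$. The block $F'$ is corrupted. Given $D$, an index $j$ is chosen as follows, and $\zeta_{F'}$ is drawn from $h_{jF'}(\cdot\mid D)$.
\begin{enumerate}
\item[(i)] If $i<N$ and $D\in E_i$, choose $j$ uniformly from $\{i+1,\ldots,N\}$.
\item[(ii)] If $D\in E_l$ for some $l<i$, choose $j=l$ with probability
\[
\Bigl(\frac{v_l}{v_i}\Bigr)^{1/2}\frac{f_l(D)}{f_i(D)}=\exp\{-D^2(v_l^{-1}-v_i^{-1})/2\}\le1 .
\]
\item[(iii)] In all remaining cases, choose $j=i$.
\end{enumerate}
Let $U\ge1$, $u_0=1$ and $u_i=U/N$ for $i\ge1$. Give scenario $(i,F)$ weight $u_iv_i$, and call the resulting combination $\mu$. Its total weight at level $0$ is the constant $2v_0$. By homogeneity, it suffices to make $\cJ(\mu)$ arbitrarily small.

Split each weighted scenario into pieces according to the chosen index $j$. A piece of scenario $(i,F)$ is $n_{iF}$ times a function free of $t$. If the piece has probability $\pi$ under that scenario, its information is
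\begin{equation}\label{eq:piece}
u_iv_i\,\pi\,I_{iF}\le Cu_i\pi .
\end{equation}

\step{Step 3: Pairing the pieces.}
For $i<j$, let $\mu_{ijF}^{\uparrow}$ be the piece of scenario $(i,F)$ that chooses $j$, and let $\mu_{ijF}^{\downarrow}$ be the piece of scenario $(j,F')$ that chooses $i$. By construction,
\[
\mu_{ijF}^{\uparrow}=1_{E_i}f_i\,h_{iF}h_{jF'}\,\frac{u_iv_i}{N-i}\,n_{iF},\qquad
\mu_{ijF}^{\downarrow}=1_{E_i}f_i\,h_{iF}h_{jF'}\,u_j(v_iv_j)^{1/2}\,n_{jF'} .
\]
On their common support,
\begin{equation}\label{eq:ratio}
\frac{\mu_{ijF}^{\uparrow}}{\mu_{ijF}^{\downarrow}}\le Cx_i\exp(Z_{jF'}^2/2),\qquad x_i=\frac{u_i}{(N-i)u_j}=
\begin{cases}1/U,&i=0,\\1/(N-i),&i\ge1.\end{cases}
\end{equation}
Apply subadditivity to the sums $\mu^\uparrow+\mu^\downarrow$ and to the unpaired pieces from rule (iii). For each pair,
\begin{equation}\label{eq:pair}
\cJ(\mu^\uparrow+\mu^\downarrow)\le2\cJ(\mu^\downarrow)+2\int\frac{(\partial\mu^\uparrow)^2}{\mu^\uparrow}\min\Bigl(1,\frac{\mu^\uparrow}{\mu^\downarrow}\Bigr).
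\end{equation}
In a scenario with $i<N$, rules (ii) and (iii) apply only when $D\notin E_i$, which has probability at most $\delta$. For $i=N$ we bound the probability by $1$. By \eqref{eq:piece}, all the pieces $\mu^\downarrow$ and all the unpaired pieces together contribute at most $C\{(1+U)\delta+U/N\}$.

\step{Step 4: The remaining terms.}
By \eqref{eq:ratio}, the integral in \eqref{eq:pair} is at most
\[
\frac{Cu_i}{N-i}\,\E\bigl[Z_{iF}^2\min\{1,Cx_i\exp(Z_{jF'}^2/2)\}\bigr],
\]
where the expectation is under the probability density $f_ih_{iF}h_{jF'}n_{iF}$. Under this density, $Z_{iF}$ is standard normal. The variables $W_1$, $W_2$ and the coordinates of $\zeta_{F'}$ have second moments at most $Cv_j$, so $\E Z_{jF'}^2\le C$.

For $x_i<1$, the event $Z_{jF'}^2\le\log(1/x_i)$ contributes at most $Cx_i^{1/2}$ to the expectation. By the Cauchy--Schwarz and Markov inequalities, its complement contributes at most $C\{\log(1/x_i)\}^{-1/2}$. The expectation is also at most $1$. It is thus bounded by $C\chi(x_i)$, where $\chi(x)=\{\log(e+1/x)\}^{-1/2}$. Summing over $j>i$, $i$ and $F$ gives
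\[
\cJ(\mu)\le C\Bigl\{\chi(1/U)+\frac UN\sum_{l=1}^{N-1}\chi(1/l)+\frac UN+(1+U)\delta\Bigr\}.
\]
Since $\chi(x)\to0$ as $x\to0$, the right side can be made arbitrarily small by taking first $U$ large, then $N$ large, and then $\delta$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nec}}

Fix $\Omega_0$. We show that a procedure that never loses cannot gain uniformly over $\cP(\Omega_0)$. The argument uses limits of Bayes risks, in the manner of \citet{Blyth}.

\step{Step 1: Reduction to scalar summaries.}
Scale $b$ so that $V=1$, and put $e=M^\top b$. Restrict the parameters to
\[
\beta=\xi\Sigma b,\qquad\theta=\xi e,\qquad\Omega=\Omega_0+\tau^2ee^\top\qquad(\xi\in\mathbb R,\ \tau\ge0).
\]
Then $b^\top\beta=\xi$ and $x=b^\top\hat\beta\sim N(\xi,1)$. The residual $(\hat\beta-x\Sigma b,\,X-xe)$ is independent of $x$, and its law does not involve $\xi$. Put $s_k^{-2}=e^\top(\Omega_0+S^{(k)})^{-1}e$. Generalized least squares gives the decomposition
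\begin{equation}\label{eq:gls}
Y_k^*=y_k^*e+R_k,\qquad y_k^*\sim N(\xi,s_k^2+\tau^2),
\end{equation}
where $R_k$ is independent of $y_k^*$ and has a law free of $(\xi,\tau)$. We corrupt only the scalars, so that $Y_k=y_ke+R_k$. All the residuals then act as independent randomization, and we may regard the procedure as based on $(x,y)$.

\step{Step 2: Arbitrary outliers.}
If $K<2m+2$, add artificial studies that the procedure ignores, so that $K=2m+2$. For a scenario at level $\tau$, setting $y=\xi\mathbf1+W$ defines a distribution in $\cA_m(\Omega_0+\tau^2ee^\top)$ for the original studies.

Let $\mu$ be as in Lemma~\ref{lem:mix}, with total mass $\lambda$. Draw $\xi\sim N(0,L^2)$ and, independently, $W$ from $\mu/\lambda$. The density $q$ of $(\xi,y)$ is smooth in $\xi$, and
\[
\cI(q)\le2L^{-2}+2\varepsilon/\lambda .
\]
Suppose that an estimator has mean squared error at most $1$ everywhere, and at most $1-g$ throughout $\cA_m(\Omega_0)$. Level $0$ has prior probability $1/\lambda$, so the Bayes risk is at most $1-g/\lambda$. By \eqref{eq:vt}, $g\le2\lambda L^{-2}+2\varepsilon$. Letting $L\to\infty$ and then $\varepsilon\to0$ gives $g\le0$.

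Similarly, suppose that an interval as in part (b) has expected length at most $2z-g$ throughout $\cA_m(\Omega_0)$. The left side of \eqref{eq:vtci} is then at most $2z\phi(z)+\alpha-\phi(z)g/\lambda$. Hence $\phi(z)g\le C_\alpha(2\lambda L^{-2}+2\varepsilon)$, and again $g\le0$.

\step{Step 3: Location shifts.}
Add artificial studies if $K<2$. Apply Lemma~\ref{lem:mix} with $m=0$ to studies $1$ and $2$, and let $\bar\tau$ exceed every level used. There are at most $m$ other studies. Given $\xi$ and the level $\tau$, shift each of them by $d_ke$, where the $d_k\sim N(-\xi,\bar\tau^2-\tau^2)$ are independent. This is a mixture of distributions in $\cS_m(\Omega_0+\tau^2ee^\top)$. Under it, the $y_k$ with $k\ge3$ are $N(0,s_k^2+\bar\tau^2)$ and are independent of $(\xi,\tau,x,y_1,y_2)$. They act as further randomization, and the argument of Step~2 applies. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:eff}}

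Steps 1--4 prove the upper bound, with constants depending only on $(p,\kappa,\eta,\alpha)$. Steps 5 and 6 prove the lower bound.

Put $d=K-2m$, so that $d\ge(1-2\eta)K$ in part (a). If $3\le d\le5$, then $K\le5/(1-2\eta)$. The gain $c/\sigma^2$ of Theorem~\ref{thm:suff} is then at least $K_e/(K_e+C\sigma^2)$ for large $C$, which gives \eqref{eq:upper}. We therefore assume $d\ge6$ in Steps 1--4.

\step{Step 1: Error of the median.}
Fix a coordinate $l$ and put $j=\lceil d/2\rceil$. At least $j$ of the values $Y_{kl}^*$ are no smaller than $T_l$. Log-concavity of $1-\Phi$ gives
\[
\Prb(Y_{kl}^*-\theta_l>u)\le\tfrac12\exp\{-u/(C\sigma)\}\qquad(u\ge0).
\]
Hence $(T_l-\theta_l)_+$ is stochastically at most $C\sigma(\mathcal E-\log2)_+$, where $\mathcal E$ is the $j$th largest of $K$ independent standard exponential variables.

By R\'enyi's representation, $\mathcal E$ has the law of $\sum_{i=j}^K\mathcal E_i/i$, with the $\mathcal E_i$ independent standard exponential variables. Its mean is at most
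\[
1/j+\log(K/j)\le\log2+(2+2m)/d .
\]
By the Marcinkiewicz--Zygmund inequality, its centred $L^{18}$ norm is at most $C(\sum_{i\ge j}i^{-2})^{1/2}\le Cd^{-1/2}$. The lower tail is treated symmetrically. Therefore
\begin{equation}\label{eq:median}
(\E|T-\theta|^{18})^{1/9}\le C\sigma^2/K_e .
\end{equation}

\step{Step 2: The scale estimate.}
Put $d'=h-m=\max(6,\lceil d/2\rceil)$. If $\hat\sigma\le u\sigma$, then some $d'$ of the $Y_k^*$ have diameter at most $2u\sigma$. Project on the leading eigenvector of $\Omega$ and take a union bound over at most $2^K$ subsets. This gives $\Prb(\hat\sigma\le u\sigma)\le2^K(Cu)^{d'-1}$. Since $K\le C(d'-1)$, $d'-1\ge5$ and probabilities are at most $1$,
\begin{equation}\label{eq:scale}
\Prb(\hat\sigma\le u\sigma)\le(Cu)^5 .
\end{equation}
In the other direction, $\hat\sigma$ is at most $|T-\theta|$ plus the $(h+m)$th smallest of the distances $|Y_k^*-\theta|$. That distance is the $(d-d'+1)$th largest, and $d-d'+1\ge d/6$. Its square is therefore at most $(6/d)\sum_k|Y_k^*-\theta|^2$, and so $\E\hat\sigma^2\le C\sigma^2$.

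Put $s=\hat\sigma^2/\sigma^2$. These bounds show that $\E s^{-9/4}\le C$ and $\Prb(c\le s\le C)\ge1/2$. H\"older's inequality with exponents $9/8$ and $9$, together with \eqref{eq:median}, now gives
\begin{equation}\label{eq:two}
\E\{\max(1,s^{-2})|T-\theta|^2\}\le C\sigma^2/K_e,\qquad\E\min(s,s^{-1})\ge c .
\end{equation}

\step{Step 3: Mean squared error.}
Write $Q=A\hat\sigma^2/K_e=sQ_0$, where $Q_0=A\sigma^2/K_e$. Thus $w=1/(1+Q)$. Let $f$ be any positive function with $|d\log f/d\log Q|\le1$. Then $f(Q)/f(Q_0)$ lies between $\min(s,s^{-1})$ and $\max(s,s^{-1})$, so \eqref{eq:two} implies
\begin{equation}\label{eq:key}
\E\{f(Q)|T-\theta|^2/Q\}\le\frac CA\,\E f(Q),
\end{equation}
with $C$ independent of $f$ and $A$.

By \eqref{eq:decomp}, $\tilde\beta-\beta=\epsilon+(1-w)M(X-\theta)+wM(T-\theta)$. Hence
\[
\E(\tilde\beta-\beta)(\tilde\beta-\beta)^\top\preceq\Sigma_0+\E\{(1-w)^2+w^2|T-\theta|^2\}MM^\top .
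\]
Apply \eqref{eq:key} to $f(Q)=Q/(1+Q)^2=w(1-w)$. For $A\ge C$ it gives $\E(w^2|T-\theta|^2)\le\E\{w(1-w)\}$. The right side above is then at most $\Sigma_0+\E(1-w)MM^\top=\E\tilde\Sigma$. By Jensen's inequality, $\E(1-w)\le\E Q/(1+\E Q)$, and $\E Q\le CA\sigma^2/K_e$. This proves \eqref{eq:upper}, and hence \eqref{eq:mse}, once $A$ is fixed.

\step{Step 4: Coverage.}
For $Z\sim N(0,1)$, $\mu\in\mathbb R$ and $0\le\nu<1$,
\begin{equation}\label{eq:tail}
\Prb\{|\mu+(1-\nu)^{1/2}Z|>z\}\le\alpha-c\nu+C\mu^2 .
\end{equation}
Indeed, for $\nu\le1/2$ the left side is even in $\mu$ with bounded second derivative, and at $\mu=0$ it equals $2\Phi\{-z(1-\nu)^{-1/2}\}\le\alpha-c\nu$. For $\nu>1/2$ and $|\mu|\le z$, it is no larger than at $\nu=1/2$, and we halve $c$. For $|\mu|>z$, it suffices to enlarge $C$.

If $M^\top b=0$, the interval is the internal one. Otherwise put $v_0=b^\top\Sigma_0b$ and $v_1=|M^\top b|^2$. Given $Y$, the statistic $b^\top(\tilde\beta-\beta)/(b^\top\tilde\Sigma b)^{1/2}$ is $N(\mu,1-\nu)$, where
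\[
\nu=\frac{v_1w(1-w)}{v_0+v_1(1-w)}=\frac{v_1Q}{(1+Q)\{v_0+(v_0+v_1)Q\}},\qquad\mu^2\le\frac{\nu|T-\theta|^2}{Q}.
\]
Since $|d\log\nu/d\log Q|\le1$, \eqref{eq:key} gives $\E\mu^2\le(C/A)\E\nu$. By \eqref{eq:tail}, the noncoverage probability is at most $\alpha-(c-C/A)\E\nu$. This is at most $\alpha$ for a sufficiently large constant $A$, which completes part (a).

\step{Step 5: Reduction of the lower bound.}
Let $b\neq0$, and define $v_0$ and $v_1$ as in Step~4. Let $e$ be a unit vector with $M^\top b=v_1^{1/2}e$. Take $\theta=\xi e$ and $\beta=M\theta+\omega\Sigma_0b/v_0$, so that $b^\top\beta=\omega+v_1^{1/2}\xi$. The vector $\hat\beta-MX$ has a law free of $\xi$ and carries information $1/v_0$ about $\omega$. The remaining data are independent of it and will not involve $\omega$.

Give $\omega$ a normal prior, independent of $\xi$, and let its variance tend to infinity. The Bayes risk for $b^\top\beta$ tends to $v_0$ plus $v_1$ times the Bayes risk for $\xi$. As in \eqref{eq:gls}, the data on $\xi$ reduce to $x=e^\top X\sim N(\xi,1)$ and scalars $y_k$, where $y_k^*\sim N(\xi,\sigma_k^2)$ and $\sigma_k^2\ge\sigma^2/\kappa$. By \eqref{eq:vt}, it suffices to find a prior on $\xi$ and the corruptions such that
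\begin{equation}\label{eq:goal}
\cI(q)\le CK_e/\sigma^2,
\end{equation}
with $C$ depending only on $\kappa$. If $m^2\le K$, then $K_e=K$, and a diffuse normal prior with no corruption will do.

\step{Step 6: Masking the location.}
Suppose that $m^2>K$. We adapt the masking argument of \citet{Huber} and \citet{ChenGaoRen}. Put $l=\sigma m/(8\kappa^{1/2}K)$ and give $\xi$ the density $l^{-1}\cos^2\{\pi\xi/(2l)\}$ on $[-l,l]$. Its Fisher information is $\pi^2/l^2\le CK_e/\sigma^2$.

Let $\phi_k$ be the $N(0,\sigma_k^2)$ density, and put $f_k(y)=\sup_{|\xi|\le l}\phi_k(y-\xi)$. Define $\varepsilon_k$ by
\[
(1-\varepsilon_k)^{-1}=\int f_k=1+2l\phi(0)/\sigma_k .
\]
Then $\varepsilon_k\le m/(8K)$. Form a random set $O$ by including each $k$ independently with probability $\varepsilon_k$. Given $O$ and $\xi$, draw the $y_k$ independently, from $\phi_k(\cdot-\xi)$ if $k\notin O$, and from the density proportional to $f_k-\phi_k(\cdot-\xi)$ if $k\in O$. The density of $y$ is then $f(y)=\prod_k(1-\varepsilon_k)f_k(y_k)$, which is free of $\xi$. Given $y$ and $\xi$, the events $k\notin O$ are independent, with probabilities $\phi_k(y_k-\xi)/f_k(y_k)$.

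To remain within $\cA_m(\Omega)$, condition on $|O|\le m$. The probability $P_m$ of this event is free of $\xi$, and is at least $7/8$ by Markov's inequality. The conditional density of $y$ is $f(y)\Pi(\xi,y)/P_m$, where $\Pi(\xi,y)=\Prb_\xi(|O|\le m\mid y)$. Differentiating through the independent inclusion probabilities gives
\[
\partial_\xi\Pi=\E_\xi\{1(|O|=m)\,\Gamma\mid y\},\qquad\Gamma=\sum_{k\notin O}(y_k-\xi)/\sigma_k^2 .
\]
By Cauchy--Schwarz, $(\partial_\xi\Pi)^2/\Pi\le\E_\xi\{1(|O|=m)\Gamma^2\mid y\}$. Moreover, $\E_\xi(\Gamma^2\mid O)\le\kappa K/\sigma^2$ and
\[
\Prb(|O|=m)\le\binom Km\Bigl(\frac m{8K}\Bigr)^m\le2^{-m}.
\]
The Fisher information in $y$ about $\xi$ is therefore at most $2\kappa K2^{-m}/\sigma^2$. Since $K<m^2$, this is at most $C/\sigma^2\le CK_e/\sigma^2$. Adding the information of the prior proves \eqref{eq:goal}, and hence part (b). \hfill$\square$

\end{document}
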